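# London Law and Critical Flux of a Bosonic Mott Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two species of lattice bosons, joined by a Josephson coupling and threaded by a flux, were predicted to carry counterflowing Meissner currents even in the Mott phase. We prove this for the full Bose–Hubbard Hamiltonian in the thermodynamic limit. The current is asymptotically linear in the flux, with a strictly diamagnetic slope, in every dimension, at every density and for all finite repulsive couplings. No gap or uniqueness of the ground state is assumed. We then determine where the linear law ends. For the unit-density Mott insulator with nearly equal intra- and interspecies repulsion, we prove that the energy at weak Josephson coupling is given by a classical functional of a unit vector. This yields the critical flux in closed form, as well as the current in a vortex regime and in a population-imbalanced regime.

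---

A Josephson ladder in a weak magnetic field carries opposite currents on its two legs, and vortices enter above a critical flux [1,2]. Petrescu and Le Hur [3] argued that these Meissner currents survive, in any dimension, when the total density forms a Mott insulator. They reduced the bosons to a spin model at second order in the hopping. They then used a product state at strong Josephson coupling, and bosonization in one dimension. The prediction has since been developed by field theory, strong-rung expansions and density-matrix renormalization [4–7]. A competing "biased" phase with unequal populations [8] was found numerically in the Mott regime [9]. Chiral currents have been measured with weak [10] and strong [11] interactions.

These treatments are approximate or numerical. On the rigorous side, flux cannot lower the ground-state energy of bosons [12], and the inequality is strict on a finite lattice [13]. That does not imply a nonzero current per bond in a large system. Recent Lee–Yang gap theorems [14,15] apply to the effective spin model, but at zero flux.

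In this Letter we prove two results for the boson model itself, with no cutoff on the occupation numbers. The first establishes the linear (London) law of Ref. [3] at all couplings, including at the Mott transition. The second gives the nonlinear response and the critical flux when the Josephson coupling is much weaker than the superexchange.

Consider $N$ bosons on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with

$$
H=-t\sum_{\alpha,\langle ij\rangle}\big(e^{\mathrm iA^\alpha_{ij}}b^\dagger_{\alpha i}b_{\alpha j}+\text{h.c.}\big)-g\sum_i\sigma^x_i+\frac U2\sum_{\alpha,i}n_{\alpha i}(n_{\alpha i}-1)+V_\perp\sum_i n_{1i}n_{2i}. \tag{1}
$$

Here $\alpha=1,2$ labels the species, $\boldsymbol\sigma_i=\sum b^\dagger_{\alpha i}\boldsymbol\sigma_{\alpha\beta}b_{\beta i}$ is the pseudospin, and $n_i=n_{1i}+n_{2i}$. We take $A^1_{ij}=-A^2_{ij}=\chi/2$ for $j=i+\hat x$, and zero phases in the other directions, so that $\chi$ is the flux per plaquette. The model is a ladder for $d=1$ and a bilayer in a parallel field for $d=2$.

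Let $E(\chi)$ be the ground-state energy, and let $e(\chi)$ be the thermodynamic limit of $E/|\Lambda|$ at density $N/|\Lambda|\to\rho$. The difference between the currents of the two species is

$$
j_\parallel=-2\langle\partial_\chi H\rangle/|\Lambda| . \tag{2}
$$

Below, $j_\parallel$ means any limit point of (2) along any sequence of ground states as $L\to\infty$. The total interspecies current is the time derivative of $\sum_i\sigma^z_i$. The interspecies current therefore vanishes on each site in every translation-invariant ground state.

**Theorem 1.** *Let $d\ge1$, $\rho>0$, $t,g,U>0$ and $V_\perp\ge0$, and put $\Delta(\chi)=e(\chi)-e(0)$. Then*

$$
D=\lim_{\chi\to0}\frac{2\Delta(\chi)}{\chi^2}=\sup_{\chi\neq0}\frac{2\Delta(\chi)}{\chi^2}
$$

*exists and satisfies $0<D\le\rho t/2$, and*

$$
j_\parallel=-2D\chi+o(\chi)\qquad(\chi\to0). \tag{3}
$$

*At fixed density, $D$ is bounded away from zero on compact sets of such couplings.*

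The volume is sent to infinity before the flux is sent to zero. A finite-volume Kubo formula does not control this order of limits, so we compare different fluxes directly.

*Proof.* In the occupation basis, the off-diagonal elements of $H$ are $-w_{nn'}e^{\mathrm i\chi a_{nn'}}$, with $w_{nn'}\ge0$ and $a_{nn'}\in\{0,\pm\frac12\}$. For a normalized state $\Psi=|\Psi|e^{\mathrm i\Theta}$,

$$
\langle\Psi,H(\chi)\Psi\rangle-E(0)=\big\langle|\Psi|,[H(0)-E(0)]|\Psi|\big\rangle+\sum_{n\ne n'}w_{nn'}|\Psi_n||\Psi_{n'}|\big[1-\cos(\chi a_{nn'}+\Theta_{n'}-\Theta_n)\big].
$$

Both terms are nonnegative. Let $\Psi$ be a ground state at flux $\chi$, and let $k$ be a positive integer. Use $|\Psi|e^{\mathrm ik\Theta}$ as a trial state at flux $k\chi$. Since $1-\cos ky\le k^2(1-\cos y)$, we obtain

$$
\Delta(k\chi)\le k^2\Delta(\chi). \tag{4}
$$

The function $\Delta$ is even by complex conjugation, and it is continuous because $\|\partial_\chi H\|\le tN$. Fix $\chi_0>0$ and take $k=\lceil\chi_0/\chi\rceil$ in (4). This gives $\liminf_{\chi\downarrow0}\Delta(\chi)/\chi^2\ge\Delta(\chi_0)/\chi_0^2$. Hence the limit exists and equals the supremum.

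Next, $\|\partial^2_\chi H\|\le tN/2$. Using a ground state at $\chi$ as a trial state at $\chi+h$ gives

$$
\Delta(\chi+h)\le\Delta(\chi)-\tfrac12h\,j_\parallel+\tfrac14\rho th^2. \tag{5}
$$

At $\chi=0$, the sum of the inequalities for $\pm h$ gives $D\le\rho t/2$. For $h=\pm\delta\chi$, they give $\limsup_{\chi\to0}|j_\parallel/\chi+2D|\le C\delta$ for every $\delta>0$, which is (3). Finally, Sec. I of the Supplement proves $\Delta(\chi)\ge c(1-\cos\chi)$, with $c>0$ locally uniform in the couplings. ∎

The London coefficient thus cannot vanish at the Mott transition. Theorem 1 leaves open whether the response stays finite as $g\to0$, as it should in a spin superfluid, and up to what flux it is linear. We answer both questions near the symmetric point $V_\perp=U$, where the bosons are ferromagnetic [16].

For unit-vector fields $\mathbf m(\xi)$ and $\hat{\mathbf e}_\phi=(\cos\phi,\sin\phi,0)$, define

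$$
F_R=\min_{\mathbf m}\frac1R\int_0^R\Big[\tfrac12|\mathbf m'|^2+\tfrac\eta2m_z^2-\hat{\mathbf e}_{\kappa\xi}\cdot\mathbf m\Big]d\xi,\qquad F(\kappa,\eta)=\lim_{R\to\infty}F_R. \tag{6}
$$

The limit exists because $RF_R$ is superadditive.

**Theorem 2.** *Let $\rho=1$, and fix $t/U>0$ below a threshold that depends only on $d$. There are constants $e_0$,*

$$
\rho_\sigma=\frac{t^2}U\,[1+O(t/U)],\qquad \nu=\frac{8dt^2}{U^2}\,[1+O(t/U)],
$$

*depending only on $t,U,d$, with the following property. Fix real $\kappa$ and $\eta$, and set*

$$
\chi=\kappa\sqrt{g/\rho_\sigma},\qquad U-V_\perp=2\eta g/\nu .
$$

*Then, as $g\to0$,*

$$
e=e_0+g\,[F(\kappa,\eta)-\eta/2]+o(g). \tag{7}
$$

*Wherever $\partial_\kappa F$ exists, $j_\parallel=-2\sqrt{g\rho_\sigma}\,[\partial_\kappa F+o(1)]$.*

Since $t/U$ stays fixed, (7) includes all orders in the hopping. Quantum fluctuations enter the response only through the spin stiffness $\rho_\sigma$ and the pair occupancy $\nu=\langle n_i(n_i-1)\rangle$.

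**Corollary.** *Let $\kappa>0$. The Meissner value $F=\kappa^2/2-1$ is attained if and only if*

$$
\chi^2\le\chi_c^2=\frac g{\rho_\sigma}\,\min\Big\{1+\eta,\ \frac{16}{\pi^2}\Big\}. \tag{8}
$$

*In the limit of Theorem 2, the following statements hold.*

*(i) Below the threshold (8), $j_\parallel=-2\rho_\sigma\chi\,[1+o(1)]$, and the mean interspecies coherence $\langle\sigma^x\rangle$ tends to $1$. Above it, $\langle\sigma^x\rangle$ stays bounded away from $1$.*

*(ii) If $\eta\le0$ and $\kappa^2>1+\eta$, a uniformly biased configuration is optimal, and*

$$
j_\parallel=-\frac{2\rho_\sigma\chi}{(\kappa^2-\eta)^2}\,[1+o(1)]. \tag{9}
$$

*(iii) If $\eta\ge\pi^2/4$ and $\kappa>4/\pi$, a planar vortex lattice is optimal, and*

$$
j_\parallel=-2\sqrt{g\rho_\sigma}\Big[\kappa-\frac{\pi}{k\,\mathrm K(k)}+o(1)\Big],\qquad \kappa=\frac{4\,\mathrm E(k)}{\pi k}, \tag{10}
$$

*where $\mathrm K$ and $\mathrm E$ are the complete elliptic integrals.*

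To leading order in $t/U$, statement (i) agrees with the variational current of Ref. [3], although here $g\ll t^2/U$. The continuum energy of Ref. [3] keeps the pseudospin in the plane. That restriction is correct for $\eta\ge\pi^2/4$, but it overestimates the critical flux for $\eta<16/\pi^2-1$.

The planar soliton lattice and its threshold $4/\pi$ are classical [17,18]. Functionals of the form (6), and their tilted states, are also familiar from quantum Hall bilayers and chiral magnets [19–21]. Our contribution is to derive (6) from the quantum Hamiltonian (1) with controlled errors. We also verify global minimality, which is needed to pass from (7) to (8)–(10).

The proof of Theorem 2 has two parts. A quasi-local unitary first turns the symmetric Bose–Hubbard Hamiltonian exactly into a sum of nonnegative terms that annihilate the ferromagnetic states (Sec. II). Matching upper and lower bounds then give the continuum limit (Sec. III). The Corollary is proved in Sec. IV.

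Nearly symmetric interactions are natural when the species are two internal states of one atom. In the $^{41}$K proposal of Ref. [9], the scattering lengths agree to about $0.3\%$, although the flux considered there is not small. For $U>V_\perp$, lowering $g$ increases $\eta$. Equation (8) then predicts a change from a population instability to vortex entry at $\eta=16/\pi^2-1$.

To summarize, the London law holds for the two-species Bose–Hubbard model at all finite repulsive couplings, and near $V_\perp=U$ its range in the Mott phase is given by (8). We have not estimated the threshold on $t/U$ or the rates of convergence. The transition (8) is a singularity of the limiting energy, and we make no claim about critical exponents at fixed $g>0$.

---

# Supplementary Material

This supplement proves the lower bound used in Theorem 1. It then constructs the dressed spin Hamiltonian, derives the continuum limit, and minimizes the continuum functional.

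## I. Positivity of the London coefficient

Take $L$ even, and partition $\Lambda$ into pairs $P=\{i,i+\hat x\}$. Each pair is a plaquette of four boson modes, with particle number $N_P$. Expand $Z(\chi)=\mathrm{Tr}\,e^{-\beta H}$ in continuous-time paths of occupation numbers. Each path has a positive weight, independent of $\chi$, multiplied by its Peierls phases.

Cut imaginary time into intervals of length $\tau$. A *cell* is one plaquette during one interval. Call a cell *good* if no particle hops into or out of it and $1\le N_P\le n_0$. The constants $\tau$ and $n_0$ are chosen below.

Fix the path outside the good cells, together with the occupations at their initial and final times. The sums over paths inside different good cells then factorize. Two paths in such a cell differ by an integer circulation around the plaquette. Up to a common phase, the cell therefore contributes $\sum_{m\in\mathbb Z}w_me^{\mathrm im\chi}$. Every $w_m$ is positive, because $t,g>0$ and the cell is not empty. Moreover,

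$$
|w_0+w_1e^{\mathrm i\chi}|\le w_0+w_1-\frac{w_0w_1}{w_0+w_1}(1-\cos\chi).
$$

Only finitely many initial and final occupations are possible. Each good cell thus reduces the modulus by a factor at most $e^{-\gamma}$, where $\gamma=c_1(1-\cos\chi)$ and $c_1>0$. We are free to decrease $c_1$.

The function $y-y^2$ is at most $1/4$, and it is nonpositive at $y=0$ and for $y\ge1$. Therefore

$$
\#\{\text{good cells}\}\ge\frac1\tau\int_0^\beta\sum_P\Big(\frac{N_P}{n_0}-\frac{N_P^2}{n_0^2}\Big)ds-2\,\#\{\text{hops between plaquettes}\}.
$$

Resumming the paths gives $Z(\chi)\le\mathrm{Tr}\,e^{-\beta H'}$. Here $H'$ is $H(0)$ with the hopping between plaquettes multiplied by $e^{2\gamma}$, and with the potential $(\gamma/\tau)\sum_P(N_P/n_0-N_P^2/n_0^2)$ added. For $\gamma\le1$ we have $e^{2\gamma}-1\le7\gamma$, and the hopping has norm at most $2dtN$. Hence

$$
H'\ge H(0)+\gamma\Big[\frac N{\tau n_0}-\frac2{\tau n_0^2}\sum_in_i^2-14dtN\Big].
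$$

We also have $H(0)\ge\frac U4\sum_in_i^2-(\frac U2+2dt+g)N$. A Fock state with bounded occupations shows that $E(0)\le CN$. Together these give

$$
\sum_in_i^2\le\frac4U[H(0)-E(0)]+C_2N .
$$

Choose an integer $n_0\ge4C_2$, and set $\tau=1/(56dtn_0)$. Then take $c_1$ so small that $\gamma\le\min\{1,U\tau n_0^2/8\}$. With these choices $H'\ge E(0)+\gamma N/(4\tau n_0)$. Letting $\beta\to\infty$ yields

$$
\Delta(\chi)\ge\frac{\rho c_1}{4\tau n_0}(1-\cos\chi).
$$

All constants are independent of $L$ and can be chosen locally uniformly in the couplings. This completes the proof of Theorem 1.

## II. Derivation of the dressed spin Hamiltonian

### A. Notation and statement

Set $U=1$, and regard species 1 as spin up. Let $\Omega$ be the state with one up boson on each site. Let $p_i$ project onto $n_i=1$, and put $q_i=1-p_i$ and $\mathcal N=\sum_iq_i$. For a set of sites $X$, define:

- $N_X=\sum_{i\in X}n_i$ and $\mathcal U_X=\frac12\sum_{i\in X}(n_i-1)^2$;
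- $p_X=\prod_{i\in X}p_i$;
- $P_X\le p_X$, the projector onto the multiplet of maximal spin $|X|/2$.

For a bond $b=\{i,j\}$, let $T_b=-\sum_\alpha(b^\dagger_{\alpha i}b_{\alpha j}+\text{h.c.})$. It satisfies $T_b^2\le N_b^2$. Define

$$
H_0=\mathcal U+t\sum_bT_b,\qquad M_X=\mathcal U_X+4t^2\sum_{b\subset X}(1-P_b),
$$

where an omitted subscript means $X=\Lambda$. For $N=|\Lambda|$, $H_0$ equals (1) at $g=\chi=0$ and $V_\perp=U$.

Throughout, $f$ denotes a function that decays faster than every power and may change from line to line. We write $A=\mathcal O(\delta)$ if $A=\sum_{i,r}A_{i,r}$, where $A_{i,r}$ acts on the cube $X$ of radius $r$ about $i$, commutes with $N_X$, and satisfies

$$
\|A_{i,r}(1+N_X)^{-2}\|\le\delta f(r)
$$

uniformly in $L$ and in small $t$. We call $A$ *locally bounded* if the factor $(1+N_X)^{-2}$ is not needed. We call a family of local terms *symmetric* if its terms are real, conserve particle number, commute with global spin rotations, and are covariant under lattice translations and reflections.

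**Lemma.** *For small $t$ there is a unitary $W$, generated by a symmetric, locally bounded $\mathcal O(t)$ operator, such that*

$$
W^\dagger H_0W=E_0+\sum_Xh_X,\qquad 0\le h_X\le f(\operatorname{diam}X)\,M_X. \tag{S1}
$$

*The family $h_X$ is symmetric, and $X$ runs over sites, bonds and cubes. For every box $B$, and for $B=\Lambda$, the operator $H_B=\sum_{X\subset B}h_X$ satisfies*

$$
(1-Ct)M_B\le H_B\le(1+Ct)M_B. \tag{S2}
$$

In particular, $H_0-E_0\ge\frac12(1-Ct)\big|N-|\Lambda|\big|$, so $H_0$ has a Mott gap.

We shall use one elementary inequality. Let $\Pi_{ij}$ exchange sites $i$ and $j$. It is a product of neighboring exchanges along a path $\Gamma$ from $i$ to $j$, each used at most twice. Since $\Pi_bP_b=P_b$, the triangle and Cauchy–Schwarz inequalities give

$$
1-\Pi_{ij}\le8|\Gamma|\sum_{b\in\Gamma}(1-P_b). \tag{S3}
$$

On singly occupied states, the Casimir identity gives $\sum_{i<j}(1-\Pi_{ij})\ge|X|(1-P_X)$. For a box $X$ it follows that

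$$
t^2(p_X-P_X)+(1+N_X)^2(1-p_X)\le C|X|^2M_X. \tag{S4}
$$

### B. Cluster amplitudes

We first construct a fully polarized eigenvector of $H_0$. We follow Kirkwood and Thomas [22] and Yarotsky [23], and check that the unbounded hopping is harmless.

For $Y\ne\emptyset$, let $v_Y$ be a state of $|Y|$ up bosons on $Y$ in which no site is singly occupied. Let $K_Y$ be the rotation-invariant operator on $Y$ that sends $\Omega_Y$ to $v_Y$ and vanishes on the range of $1-P_Y$. Its norm is $\|v_Y\|$. These operators commute, because $K_YK_{Y'}=0$ whenever $Y$ and $Y'$ overlap.

With $K=\sum_YK_Y$, the vector $e^K\Omega$ is an eigenvector of $H_0$ if

$$
\mathcal U_Yv_Y=-t\sum_b\big(e^{-K}T_be^K\Omega\big)_Y\qquad\text{for all }Y\ne\emptyset. \tag{S5}
$$

The subscript selects the component in which $Y$ is exactly the set of sites with $n_i\neq1$. On translation-invariant families, use the norm

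$$
|\!|\!|v|\!|\!|=\sum_{Y\ni0}e^{\operatorname{diam}Y}\|\mathcal U_Yv_Y\| .
$$

On $v_Y$ we have $n_i+1\le3|n_i-1|$ and $\mathcal U_Y\ge|Y|/2$. Hence $\sum_{i\in Y}\|(n_i+1)v_Y\|\le6\|\mathcal U_Yv_Y\|$. The numbers $\beta_b(Y)=e^{\operatorname{diam}Y}\sum_{i\in Y\cap b}\|(n_i+1)v_Y\|$ therefore satisfy

$$
\sum_Y\beta_b(Y)\le12|\!|\!|v|\!|\!|,\qquad\sum_{Y\ni0}\sum_b\beta_b(Y)\le12d\,|\!|\!|v|\!|\!|.
$$

Each term in (S5) has at most two factors $K_{Y_m}$ on either side of $T_b$, and every $Y_m$ meets $b$. The term contributes to at most four sets $Y\subset b\cup\bigcup_mY_m$. Its norm, multiplied by $e^{\operatorname{diam}Y}$, is at most $C\prod_m\beta_b(Y_m)$.

If $0\in Y$, then $0$ lies in $b$ or in some $Y_m$. The two sums above thus show that (S5) has the form $v=t\Phi(v)$, where $\Phi$ is a polynomial of degree at most four with bounded multilinear coefficients. For small $t$ this map is a contraction of the unit ball. Its fixed point is symmetric by uniqueness, and

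$$
K=-t\sum_bT_bp_b+\mathcal O(t^2).
$$

Here we used that $T_b$ annihilates the singlet of two singly occupied sites.

### C. The dressing unitary

For $0\le s\le1$, define the bounded, commuting idempotents

$$
a_i=e^{sK}q_ie^{-sK}=q_i-s\sum_{Y\ni i}K_Y ,
$$

and set $H_{\rm p}(s)=\sum_ia_i^\dagger a_i$. Its kernel is $e^{sK}\operatorname{ran}p_\Lambda$.

The nonzero singular values of an idempotent are at least one, so $(a_i^\dagger a_i)^2\ge a_i^\dagger a_i$. For $i\ne j$,

$$
a_i^\dagger a_ia_j^\dagger a_j=(a_ia_j)^\dagger a_ia_j+a_i^\dagger[a_i,a_j^\dagger]a_j,\qquad\sum_{j\ne i}\|[a_i,a_j^\dagger]\|\le Ct.
$$

Thus $H_{\rm p}^2\ge(1-Ct)H_{\rm p}$, and the gap above the kernel exceeds $1/2$.

We now use quasi-adiabatic continuation [24] in the following form [25,26]. Consider a smooth family $H_{\rm p}(s)$ with bounded, exponentially decaying interactions and such a gap. There is a real odd function $w$, decaying faster than every power, for which

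$$
G(s)=\mathrm i\int w(\tau)\,e^{\mathrm i\tau H_{\rm p}}\,\partial_sH_{\rm p}\,e^{-\mathrm i\tau H_{\rm p}}\,d\tau
$$

has these properties:

1. The unitary solution of $\partial_sW=GW$, $W(0)=1$, maps $\ker H_{\rm p}(0)$ onto $\ker H_{\rm p}(s)$.
2. Between levels with $|E-E'|\ge1/2$, one has $G_{EE'}=(\partial_sH_{\rm p})_{EE'}/(E'-E)$.
3. $G$ is locally bounded. Its flow, and the flows restricted to subsets, obey Lieb–Robinson bounds with faster-than-power decay. The constants are independent of the volume and of the on-site dimension.

Set $W=W(1)$. We define local terms as differences of flows restricted to successive cubes, which preserves all symmetries. Since $W\Omega$ is fully polarized and lies in $\ker H_{\rm p}(1)$, it is proportional to $e^K\Omega$.

The usual quasi-locality estimates extend to our unbounded terms. In a sector with $n$ bosons in a large cube, a term $A_{i,r}$ inside that cube may be cut off to $N_X\le n$. This keeps its support and makes its norm at most $(1+n)^2\delta f(r)$. Working sector by sector, conjugation by $W(s)$ preserves $\mathcal O(\delta)$. Likewise, a commutator with a locally bounded $\mathcal O(\delta')$ operator is $\mathcal O(\delta\delta')$.

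Now $H_{\rm p}=\mathcal N+\mathcal O(t)$ and $\partial_sH_{\rm p}=-\sum_Y|Y|(K_Y+K_Y^\dagger)+\mathcal O(t^2)$. Since $K_Y$ raises $\mathcal N$ by $|Y|$, property 2 and Duhamel's formula give

$$
G(s)=tG_1+\mathcal O(t^2),\qquad G_1=\sum_b(p_bT_b-T_bp_b).
$$

Put $T=\sum_bT_b$ and $G_2=\int_0^1G\,ds-tG_1$. Expanding the conjugation,

$$
W^\dagger H_0W=\mathcal U+t\big(T+[\mathcal U,G_1]\big)+t^2\big([T,G_1]+\tfrac12[[\mathcal U,G_1],G_1]\big)+[\mathcal U,G_2]+\mathcal O(t^3).
$$

The coefficient of $t$ is $\sum_bT_b^0$, where $T^0_b=(1-p_b)T_b(1-p_b)$ satisfies $\pm T_b^0\le6\,\mathcal U_b$.

The coefficient of $t^2$ consists of products of two hops. Two hops can restore single occupancy only if they use the same bond, and they then contribute $-p_bT_b^2p_b=-4P_b$. The local terms of $[\mathcal U,G_2]$ have no matrix elements between singly occupied states. Consequently,

$$
W^\dagger H_0W=\text{const}+M+t\sum_bT_b^0+A, \tag{S6}
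$$

where $A=\mathcal O(t^2)$, $\|p_XA_{i,r}p_X\|\le t^3f(r)$, and $A\Omega\propto\Omega$.

### D. Nonnegative local terms

We regroup $A$ as in proofs of gap stability [27,28]. Let $A_i=\sum_rA_{i,r}$, and define

$$
\bar A_i=\int_0^{2\pi}e^{\mathrm i\theta\mathcal N}A_ie^{-\mathrm i\theta\mathcal N}\frac{d\theta}{2\pi},\qquad 
\mathcal Z=\int_0^{2\pi}\mathrm i(\theta-\pi)\,e^{\mathrm i\theta\mathcal N}Ae^{-\mathrm i\theta\mathcal N}\frac{d\theta}{2\pi}.
$$

Then $A=\sum_i\bar A_i+[\mathcal N,\mathcal Z]$ and $\mathcal Z\Omega=0$. Also $\bar A_i\Omega\propto\Omega$, because $\Omega$ is the only singly occupied state with all spins up. Up to a constant, $A$ is therefore the sum of the operators

$$
\tilde A_i=\bar A_i-\langle\Omega,A_i\Omega\rangle+[q_i,\mathcal Z].
$$

Each $\tilde A_i$ annihilates $\Omega$. Each also obeys the two bounds stated after (S6), since the local terms of $[q_i,\mathcal Z]$ vanish between singly occupied states.

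Let $\tilde A^{(r)}$ be the sum of the terms of $\tilde A_i$ of radius at most $r$. Write $p_r$ and $P_r$ for the projectors on that cube. Rotation invariance and Schur's lemma give

$$
\|\tilde A^{(r)}P_r\|=\|\tilde A^{(r)}\Omega\|\le t^2f(r),\qquad 
\|p_r\tilde A^{(r)}P_r\|=|\langle\Omega,\tilde A^{(r)}\Omega\rangle|\le t^3f(r).
$$

With $\tilde A^{(-1)}=0$, define

$$
h'_r=(1-P_r)\tilde A^{(r)}(1-P_r)-(1-P_{r-1})\tilde A^{(r-1)}(1-P_{r-1}).
$$

These operators sum to $\tilde A_i$, and $h'_rP_r=0$ because $P_r\le P_{r-1}$. They satisfy $\|h'_r(1+N_X)^{-2}\|\le t^2f(r)$ and $\|p_rh'_rp_r\|\le t^3f(r)$.

Split $1-P_r=(p_r-P_r)+(1-p_r)$. The off-diagonal block of $h'_r$ acts only in the sector $N_X=|X|$. It is bounded, with either sign, by $t^2f(r)[t(p_r-P_r)+t^{-1}(1-p_r)]$. Together with (S4), this gives

$$
\pm h'_r\le t f(r)M_X .
$$

Add $tf(r)M_X$ to each $h'_r$, and add $6t\,\mathcal U_b$ to each $tT^0_b$. Subtract the same total from $M$. The site and bond coefficients of $M$ change by factors $1-O(t)$, and every term is now nonnegative. This proves (S1) and (S2). ∎

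## III. Continuum limit

### A. Definition of the constants

Let $B$ be a cube of side $\ell\ge2$, and measure the coordinate $x_i$ from its center. Let $|i\rangle$ be $\Omega_B$ with spin $i$ flipped. Consider the vectors

$$
u=\sum_{i\in B}x_i|i\rangle+w,
$$

where $w$ has $|B|$ bosons, exactly one of them down, and $p_Bw=0$. Define

$$
\lambda=2\rho_\ell|B|=\min_w\langle u,H_Bu\rangle .
$$

This is a cell problem in the sense of homogenization theory, with $w$ as the corrector. From now on, $u$ and $w$ denote the minimizer, which is unique by (S2). With $M_B$ in place of $H_B$, the minimum is at $w=0$. Hence (S2) gives

$$
\rho_\ell=t^2(1-1/\ell)[1+O(t)],\qquad\langle w,\mathcal U_Bw\rangle\le C|B|.
$$

Let $\nu$ be the expectation of $n_i(n_i-1)$ in $W\Omega$. To first order, each of the $2d$ neighbors creates a pair at $i$ with amplitude $\sqrt2\,t$. Thus $\nu=8dt^2[1+O(t)]$.

These numbers may depend on $L$. Pass to a subsequence of sizes along which $\nu$ and every $\rho_\ell$ converge; this does not affect $e$. Let $\rho_\sigma$ be a limit point of $\rho_\ell$ as $\ell\to\infty$, and let $e_0=\lim E_0/|\Lambda|$.

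Put $\epsilon=\sqrt{g/\rho_\sigma}$, so that $\chi=\kappa\epsilon$. We take $L\to\infty$ first, then $\epsilon\to0$, and then $\ell\to\infty$ along the chosen subsequence.

### B. Field and anisotropy

A gauge transformation brings (1) to the form

$$
H_0-g\sum_i\hat{\mathbf e}_{\chi x_i}\cdot\boldsymbol\sigma_i-(U-V_\perp)\sum_in_{1i}n_{2i}.
$$

The sense of rotation of the field is immaterial. Phases remain on one hyperplane of bonds. They contribute $o(|\Lambda|)$, because $\sum_i\langle n_i^2\rangle=O(|\Lambda|)$ in all states considered. After conjugation by $W$, comparison with $\Omega$ and (S2) show that the ground state satisfies $\langle M\rangle\le C\epsilon^2|\Lambda|$.

Introduce the bounded spins $\mathbf S_i=p_i\boldsymbol\sigma_i$. Let $A$ be one of the operators

$$
W^\dagger\sigma^a_iW-S^a_i,\qquad W^\dagger n_{1i}n_{2i}W-\tfrac\nu4\big(1-S^z_iS^z_{i+\hat x}\big).
$$

Its expectation vanishes in every rotated copy of $\Omega$. Its truncation $A^{(r)}$ to a cube $X$ of radius $r$ therefore has expectation at most $f(r)$ in these states.

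This truncation is a sum of spin tensors of rank at most two. By the Wigner–Eckart theorem, its compression to $P_X$ equals that of a combination of $1$, $S_i^a$ and symmetric traceless products $S_i^aS_j^{a'}$. The coefficients are fixed by the expectations just bounded, so $\|P_XA^{(r)}P_X\|\le f(r)$.

By (S4), the rest of $A^{(r)}$ has expectation at most $C_r(\langle M_X\rangle^{1/2}+\langle M_X\rangle)$. Average over $i$, let $\epsilon\to0$, and then let $r\to\infty$. For every state with $\langle M\rangle=O(\epsilon^2|\Lambda|)$, the energy in the dressed frame is

$$
E_0+\sum_X\langle h_X\rangle+g\sum_i\Big\langle\tfrac\eta2\big(S_i^zS^z_{i+\hat x}-1\big)-\hat{\mathbf e}_{\chi x_i}\cdot\mathbf S_i\Big\rangle+o(g)|\Lambda|. \tag{S7}
$$

### C. Lower bound

*Gradient inequality.* The Euler–Lagrange equation of the cell problem is $H_Bu=\sum_ic_i|i\rangle\equiv|c\rangle$. The coefficients $c_i$ are real and odd under $x\to-x$. They satisfy $\sum_ix_ic_i=\langle c|H_B^{-1}|c\rangle=\lambda$, where the inverse is taken on the range of $1-P_B$. Summation by parts gives real numbers $\omega_i$ with

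$$
\sum_ic_i\mathbf S_i=\lambda\sum_i\omega_i(\mathbf S_{i+\hat x}-\mathbf S_i),\qquad\sum_i\omega_i=1.
$$

Let $\mathcal G=\sum_ic_iS_i^z$. Since $\sum_ic_i=0$, we have $P_B\mathcal GP_B=0$.

Apply $\mathcal G$ to the normalized state in $\operatorname{ran}P_B$ with $k$ down spins. The result is proportional to the $(k-1)$-fold spin lowering of $|c\rangle$. Its squared norm is $4k(|B|-k)\langle c|c\rangle/[|B|(|B|-1)]$, by the variance formula for sampling without replacement. Because $H_B$ is rotation invariant,

$$
\|H_B^{-1/2}\mathcal GP_B\|^2\le\frac{\lambda}{1-1/|B|}.
$$

The same bound holds for every spin direction. Cauchy–Schwarz and (S4) now give, in any state,

$$
\Big|\sum_ic_i\langle\mathbf S_i\rangle\Big|\le2\Big(\frac{\lambda\langle H_B\rangle}{1-1/|B|}\Big)^{1/2}+C_\ell\langle H_B\rangle. \tag{S8}
$$

*Reduction to tubes.* Fix $R$. Cut $\Lambda$ into tubes $\mathcal T$ of cross-section $\ell^{d-1}$ and length $\lfloor R/\epsilon\rfloor$ along $\hat x$. Let $B_k$ be the successive translates of $B$ in one tube, and put $\bar H=\ell^{-1}\sum_kH_{B_k}$.

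Each $X$ lies in at most $\ell$ of these translates, and every $h_X$ is nonnegative. The anisotropy terms between consecutive tubes contribute $o(g)$ per site. By (S7), it suffices to bound from below

$$
H_{\rm tube}=\bar H+g\sum_{i}\Big[\tfrac\eta2S_i^zS^z_{i+\hat x}-\hat{\mathbf e}_{\chi x_i}\cdot\mathbf S_i\Big],
$$

where the sum is restricted to $\mathcal T$. Different tubes are related by translations and rotations about $z$.

A state of the tube whose energy is within $O(g|\mathcal T|)$ of the minimum has $\langle\bar H\rangle=O(\epsilon)$. For such a state, define $\mathbf m_k=\sum_i\omega_i\langle\mathbf S_{i+k\hat x}\rangle$. Inequality (S8) yields

$$
\langle\bar H\rangle\ge[1-o(1)]\,\frac{\rho_\ell}{2}\Big(1-\frac1{|B|}\Big)\ell^{d-1}\sum_k|\mathbf m_{k+1}-\mathbf m_k|^2. \tag{S9}
$$

Moreover, $\langle\mathbf S_i\rangle-\mathbf m_k\to0$ uniformly for $i\in B_k$, since $\langle1-P_{B_k}\rangle\to0$.

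*Unit length.* The ground state could be a superposition of different textures, in which case $|\mathbf m_k|<1$. We remove this possibility by a weak measurement that costs negligible energy.

Divide the tube into $J$ nearly equal segments, with average spins $\bar{\mathbf S}_j$. In the ground state, measure the $3J$ components in succession, using the Kraus operators

$$
(2\pi\delta^2)^{-1/4}\exp\big[-(\bar S_j^a-y_j^a)^2/4\delta^2\big].
$$

Averaged over its outcome, one such measurement is conjugation by $e^{\mathrm i\zeta\bar S_j^a}$, where $\zeta$ is a centered Gaussian of variance $1/4\delta^2$. This rotates the singly occupied sites of one segment by an angle $\theta=O(\epsilon|\zeta|)$. At fixed $\ell,R,J,\delta$, its effect is as follows.

- If $B_k$ lies inside the segment, the rotation preserves $\operatorname{ran}P_{B_k}$. The change in $H_{B_k}$ annihilates that space, so (S4) bounds it by $C|\theta|H_{B_k}$.
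- Only $O(\ell)$ cubes straddle an end of the segment. For these, the term linear in $\zeta$ averages to zero. The remainder is at most $C\epsilon^2(1+H_{B_k})$.
- Each operator $\mathbf S_i$ changes by $O(|\theta|)$ in norm.

The mean energy therefore increases by $O(\epsilon^2)=o(g|\mathcal T|)$.

Averaged over the outcomes, $\langle|\bar{\mathbf S}_j-\mathbf y_j|^2\rangle\le3\delta^2+o(1)$. Indeed, each component has mean square deviation $\delta^2$ just after it is measured, and later measurements change this by $o(1)$.

Next, $1-\mathbf S_i\cdot\mathbf S_{i'}\le2(1-\Pi_{ii'})+q_i+q_{i'}$. By (S3), again on average over the outcomes,

$$
1-\langle|\bar{\mathbf S}_j|^2\rangle\le C_\ell\,\frac{R}{\epsilon J}\,\langle\bar H\rangle\le\frac{C_{\ell,R}}{J}+o(1).
$$

For a given outcome, put $z=|\mathcal T|^{-1}\sum_i(1-|\langle\mathbf S_i\rangle|^2)$. Convexity and the last two estimates show that the mean of $z$ is at most $3\delta^2+C_{\ell,R}/J+o(1)$.

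Both $z$ and the excess energy divided by $g|\mathcal T|$ are nonnegative. Some outcome therefore makes their sum no larger than its mean. Letting $\delta\to0$ and $J\to\infty$ slowly as $\epsilon\to0$, we obtain states with

$$
\langle H_{\rm tube}\rangle=\min H_{\rm tube}+o(g|\mathcal T|),\qquad z\to0 .
$$

*Passage to the limit.* For these states, interpolate $\mathbf m_k$ linearly in $\xi=\epsilon k$. By (S9), the interpolations are bounded in $H^1([0,R])$. A subsequence converges weakly in $H^1$, and uniformly, to a field $\mathbf m$. Since $z\to0$, this field has unit length.

A site with $|\langle\mathbf S_i\rangle|$ close to one is in a nearly pure state, so it is nearly uncorrelated with its neighbor. The average of $\langle S_i^zS^z_{i+\hat x}\rangle$ thus converges to that of $m_z^2$.

By lower semicontinuity of the gradient term, $\liminf\min H_{\rm tube}/(g|\mathcal T|)$ is at least the minimum in (6), with $|\mathbf m'|^2$ multiplied by $(1-1/|B|)\rho_\ell/\rho_\sigma$. Letting $\ell\to\infty$ and then $R\to\infty$ gives the lower bound in (7).

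### D. Upper bound

Choose a smooth unit field $\mathbf m$ on the line, with bounded first and second derivatives, whose mean energy is arbitrarily close to $F$. It can be built by joining rotated copies of a smooth near-minimizer on $[0,R]$, at a cost $O(1)$ per junction.

We first choose a smaller cube on whose boundary the corrector has little weight. Put $\mu_i=\langle w,(2\mathcal U_i+n_{2i})w\rangle$, so that $\sum_i\mu_i\le C|B|$. Average over the concentric cubes of side $\ell-2k$ with $1\le k\le\sqrt\ell$. For a given $f$, at least one of them, $B'$, satisfies

$$
\sum_{i\in B'}f\big(\operatorname{dist}(i,\partial B')\big)(1+\mu_i)\le C|B|/\sqrt\ell. \tag{S10}
$$

Contract $u$ with $\Omega$ on $B\setminus B'$. The result has the form $u'=\sum_{i\in B'}x_i|i\rangle+w'$, and the weights of $w'$ are at most $\mu_i$. The projector onto $\Omega_{B\setminus B'}$ commutes with $H_{B'}$, and $0\le H_{B'}\le H_B$. Hence $\langle u',H_{B'}u'\rangle\le\lambda$.

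Tile $\Lambda$ by copies of $B'$. In a cube centered at scaled position $\xi$, put $\theta=\epsilon|\mathbf m'(\xi)|$. Choose spin axes with $z$ along $\mathbf m(\xi)$ and $x$ along $\mathbf m'(\xi)$. In these axes, take the state

$$
\Omega_{B'}+\tfrac\theta2\,u',
$$

and normalize it. The trial state is the product over all cubes, with one boson on each leftover site. It has $N=|\Lambda|$.

The terms $h_X$ inside one cube contribute at most

$$
\theta^2\lambda/4=\tfrac12\rho_\ell|B|\,\epsilon^2|\mathbf m'(\xi)|^2 .
$$

Up to $O_\ell(\epsilon^2)$, the state of a cube is the product of the spin states along $\mathbf m(\epsilon x_i)$, plus $\theta w'/2$. Hence for every bond $b=\{i,j\}$, including those between cubes,

$$
\langle M_b\rangle\le C\epsilon^2(1+\mu_i+\mu_j)+O_\ell(\epsilon^3),
$$

with $C$ independent of $\ell$. By (S1) and (S10), the terms $h_X$ that cross cube boundaries contribute $O(\epsilon^2/\sqrt\ell)+O_\ell(\epsilon^3)$ per site.

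The trial state satisfies the hypothesis of (S7), and its field and anisotropy terms converge to those of $\mathbf m$. Since $|B|/|B'|\to1$ and $\rho_\ell\to\rho_\sigma$, the upper bound in (7) follows.

Finally, insert (7) into (5) with $h=\pm\delta\epsilon$. Letting $g\to0$ and then $\delta\to0$ gives the formula for $j_\parallel$. This proves Theorem 2. ∎

## IV. Phase diagram of the continuum functional

### A. Critical flux

Pass to the frame that rotates with the field, reflecting $m_y$ if necessary. Write $\mathbf u=(m_x,m_y)$ and $r=|\mathbf u-(1,0)|$. Since $1-m_x=\frac12(r^2+m_z^2)$, the integrand of (6) becomes

$$
\Big(\frac{\kappa^2}2-1\Big)+\Big[\tfrac12|\mathbf m'|^2+\tfrac12r^2-\kappa\,\mathbf u\times\mathbf u'\Big]+\tfrac12(1+\eta-\kappa^2)m_z^2. \tag{S11}
$$

The Meissner configuration $\mathbf m=(1,0,0)$ gives $\kappa^2/2-1$.

If $\kappa^2>1+\eta$, a small constant tilt toward $z$ lowers the energy, because $r^2$ is quartic in the tilt. If $\kappa>4/\pi$, a dilute array of planar kinks lowers it, because each kink contributes $8-2\pi\kappa$. Condition (8) is therefore necessary.

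For sufficiency, we show that the bracket in (S11) is at least the derivative of a bounded function when $\kappa=\kappa_0=4/\pi$. Smaller $\kappa$ then follow by interpolation with $\kappa=0$. This is a Bogomolny-type bound that must hold on the whole sphere.

Write $\mathbf u=(1,0)-r(\cos\vartheta,\sin\vartheta)$, with $|\vartheta|\le\pi/2$ and $0\le r\le2\cos\vartheta$. Then $\mathbf u\times\mathbf u'=r^2\vartheta'+m_y'$. Define the odd function $\psi$ by

$$
\psi(\vartheta)\cos^2\vartheta=\int_0^\vartheta(\kappa_0\cos^2y-\cos y)\,dy .
$$

The integral vanishes at $\pi/2$ precisely because $\kappa_0=4/\pi$. It has a double zero there, so $\psi$ is smooth on the closed interval. We claim that

$$
0\le2\psi\le\sin\vartheta\qquad\text{on }[0,\pi/2]. \tag{S12}
$$

Both $\psi\cos^2\vartheta$ and $(\sin\vartheta-2\psi)\cos^2\vartheta$ vanish at the endpoints. Their derivatives are $\cos\vartheta\,(\kappa_0\cos\vartheta-1)$ and $\cos^2\vartheta\,(3\cos\vartheta-2\kappa_0)$. Each derivative is first positive and then negative, which proves (S12).

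Put $a=\kappa_0-d\psi/d\vartheta$. The definition of $\psi$ gives $a\cos\vartheta+2\psi\sin\vartheta=1$. Furthermore,

$$
\kappa_0r^2\vartheta'-(r^2\psi)'=r\,\mathbf v\cdot\mathbf m',\qquad 
\mathbf v=a(\sin\vartheta,-\cos\vartheta,0)+2\psi(\cos\vartheta,\sin\vartheta,0).
$$

For $\vartheta\ge0$, (S12) and $r\le2\cos\vartheta$ give

$$
\mathbf v\cdot\mathbf m=a\sin\vartheta-2\psi(r-\cos\vartheta)\ge a\sin\vartheta-2\psi\cos\vartheta=\frac{\sin\vartheta-2\psi}{\cos\vartheta}\ge0 .
$$

The part of $\mathbf v$ tangent to the sphere thus has squared length at most

$$
a^2+4\psi^2-(a\sin\vartheta-2\psi\cos\vartheta)^2=(a\cos\vartheta+2\psi\sin\vartheta)^2=1.
$$

Negative $\vartheta$ follow by reflection. Hence $|r\,\mathbf v\cdot\mathbf m'|\le\frac12r^2+\frac12|\mathbf m'|^2$, and the bracket in (S11) is at least $-(r^2\psi+\kappa_0m_y)'$. This proves (8).

### B. Biased regime

Let $\eta\le0$ and $s=1/(\kappa^2-\eta)<1$. In the original frame, put $z=m_x+\mathrm im_y$ and $z_0=se^{\mathrm i\kappa\xi}$. Up to the derivative of a bounded function, the integrand of (6) equals

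$$
\frac{\eta-s}2+\tfrac12|z'-z_0'|^2+\tfrac{|\eta|}2|z-z_0|^2+\tfrac12(m_z')^2 .
$$

It is minimized by $z=z_0$ and $m_z=\pm\sqrt{1-s^2}$. Thus $F=(\eta-s)/2$ and $\partial_\kappa F=\kappa s^2$, which gives (9).

### C. Vortex lattice

Let $\kappa>4/\pi$. Choose $c>2$ so that $p(\phi)=\sqrt{c-2\cos\phi}$ has mean $\kappa$ over a period. The mean of $p^2$ is $c$, so $c\ge\kappa^2$. In the rotating frame, the planar solution of $\phi'=p(\phi)$ has mean energy $(\kappa^2-c)/2$. We show that no configuration does better when $\eta\ge\pi^2/4$.

Write $\mathbf u=\varrho(\cos\phi,\sin\phi)$ and $S(\phi)=\int_0^\phi(\kappa-p)$. The one-form $\Xi=\kappa\varrho^2d\phi-d(\varrho S)$ has squared norm on the sphere

$$
|\Xi|^2=\big(p-\kappa(1-\varrho)\big)^2+(1-\varrho^2)S^2 .
$$

The integrand (S11), minus $(\kappa^2-c)/2$, equals

$$
\tfrac12|\mathbf m'|^2+\tfrac12Q-\Xi(\mathbf m')-(\varrho S)',\qquad Q=(\eta-\kappa^2)(1-\varrho^2)+c-2\varrho\cos\phi .
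$$

It suffices to prove $Q\ge|\Xi|^2$. Direct expansion gives

$$
Q-|\Xi|^2=(1-\varrho)\big[(\eta-S^2)(1+\varrho)+c-\kappa^2-(\partial_\phi S)^2\big].
$$

The function $S$ is odd and periodic, and it vanishes at $0$ and $\pi$. It satisfies $|\partial_\phi^2S|=|\sin\phi|/p\le1$. For $0\le\phi\le\pi$, put $y=\phi(\pi-\phi)/2$. The Dirichlet Green function on $[0,\pi]$ gives $|S|\le y$ and $|\partial_\phi S|\le\pi/2-2y/\pi$.

The sum of the squares of these bounds is convex in $y\in[0,\pi^2/8]$, and its maximum is $\pi^2/4$. Hence $\eta\ge S^2+(\partial_\phi S)^2$, and $Q\ge|\Xi|^2$.

It follows that $F=(\kappa^2-c)/2$. With $c=4/k^2-2$, we have $\kappa=4\mathrm E(k)/(\pi k)$ and $d\kappa/dc=k\mathrm K(k)/(2\pi)$. This gives (10).

### D. Interspecies coherence

At fixed $\chi$ and $V_\perp$, the variational principle gives

$$
e\big((1+s)g\big)\le e(g)-sg\langle\sigma^x\rangle .
$$

Changing $g$ in this way replaces $(\kappa^2,\eta)$ by $(\kappa^2,\eta)/(1+s)$. It lowers the energy of the Meissner configuration by exactly $sg$.

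Strictly below the threshold (8), both signs of small $s$ keep the parameters in the Meissner region. Equation (7) then forces $\langle\sigma^x\rangle\to1$.

Above the threshold, a sufficiently large $s$ brings the parameters into the Meissner region. Equation (7) then gives

$$
\liminf\,(1-\langle\sigma^x\rangle)\ge\frac{\kappa^2/2-1-F}{s}>0 .
$$

This completes the proof of the Corollary. ∎
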